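\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Newton}{Newton}

\title[Vandermonde powers are eventually non-SNP]{A pigeonhole proof that
Vandermonde powers are eventually non-SNP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monical, Tokcan, and Yong conjectured that, for each $k\geq1$, the Newton
polytope of the $k$th power of the Vandermonde determinant contains a
lattice point with coefficient zero once the number of variables is
large. Le and Weber proved this using Jack polynomials and a Dyson
constant-term identity. We give a short elementary proof. For every even
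$k$, the Combinatorial Nullstellensatz reduces the vanishing of an
explicit coefficient to the fact that a set of size $ks+2$ cannot hold
$s$ disjoint blocks of size $k$ and three more points. A small variation
recovers the threshold of Le and Weber.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $\mathbb{N}=\{0,1,2,\ldots\}$. Given $\alpha\in\mathbb{N}^n$,
we put $|\alpha|=\alpha_1+\cdots+\alpha_n$ and let $[x^\alpha]f$ denote
the coefficient of $x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ in a polynomial
$f$.

\subsection{Newton polytopes and SNP}
The \emph{support} of $f$ consists of the $\alpha$ with
$[x^\alpha]f\neq0$. Its convex hull in $\mathbb{R}^n$ is the
\emph{Newton polytope} $\Newton(f)$.

\begin{definition}
A \emph{hole} of $f$ is a lattice point $\alpha\in\Newton(f)$ with
$[x^\alpha]f=0$. Following \cite{MTY}, a polynomial without holes is said
to have a \emph{saturated Newton polytope (SNP)}, and a polynomial with a
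hole is \emph{non-SNP}.
\end{definition}

For an SNP polynomial, linear inequalities decide which coefficients are
nonzero. Adve, Robichaux, and Yong exploit this to test coefficients of
Schubert polynomials for vanishing in polynomial time \cite{ARY}.

\subsection{Vandermonde determinant}
Let $\delta_n=(n-1,\ldots,1,0)$ and
\[
  a_{\delta_n}=\prod_{1\leq i<j\leq n}(x_i-x_j).
\]
Monical, Tokcan, and Yong determined when $a_{\delta_n}$ and
$a_{\delta_n}^2$ are SNP, and conjectured that every fixed power is
non-SNP for large $n$ \cite[Conjecture~2.25]{MTY}. Odd powers are easy,
by skew-symmetry. Le and Weber \cite{LW} settled the conjecture by finding
a hole of $a_{\delta_k}^k$ for each even $k\geq4$. They express its
coefficient as a Dyson-type constant term, reduce this to a binomial sum
using the orthogonality of Jack polynomials and Macdonald's specialization
formula, and evaluate the sum. We know of no other earlier proof.

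The proof below evaluates no coefficient. We add lower-order terms to
$a_{\delta_n}^k$ so that it vanishes on a whole grid, and Lagrange
interpolation then forces one top-degree coefficient to be zero. The idea
of shifting the linear factors, so that a nonzero value describes a
packing of disjoint segments, comes from Karasev and Petrov's proof of
Dyson's identity \cite[Section~3]{KP}. It was developed further in
\cite{KN,KNPV,KLW}. The form of our exponent is taken from \cite{LW}.
What we add is a choice of grid and shifts for which no packing exists.
This gives a self-contained proof of the following theorem, with all even
powers, including $k=2$, treated at once.

\begin{theorem}[Le--Weber \cite{LW}]\label{thm:main}
Let $k$ be a positive integer. There exists $N_k$ such that
$a_{\delta_n}^k$ is non-SNP whenever $n\geq N_k$.
\end{theorem}

\section{Key tools}
\subsection{Averaging criterion}
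Our exponents take at most two values, so membership in the Newton
polytope needs only the following observation.

\begin{lemma}\label{lem:average}
Let $n=r+s$ with $r,s\geq1$, and let $\alpha$ consist of $r$ entries $H$
followed by $s$ entries $L$. If
\[
  rH+sL=k\binom n2
  \qquad\text{and}\qquad
  \frac{k(s-1)}2\leq L\leq\frac{k(n-1)}2,
\]
then $\alpha\in\Newton(a_{\delta_n}^k)$.
\end{lemma}

\begin{proof}
The lexicographically leading exponent of $a_{\delta_n}^k$ is $k\delta_n$.
Permuting the variables changes at most the sign of the polynomial, so
every rearrangement of $k\delta_n$ is in the support. Let $u$ be the
average of $k\delta_n$ over separate permutations of the first $r$ and the
last $s$ positions, and let $v$ be its average over all permutations. Each
point of the segment $[u,v]\subseteq\Newton(a_{\delta_n}^k)$ is constant
on both groups of positions and has coordinate sum $k\binom n2$. The value
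on the last group runs from $k(s-1)/2$ at $u$ to $k(n-1)/2$ at $v$. The
point where it equals $L$ is $\alpha$.
\end{proof}

\subsection{Combinatorial Nullstellensatz}
We use Alon's theorem \cite[Theorem~1.2]{Alon} in contrapositive form. Its
short proof is recalled in Section~\ref{sec:lemma}.

\begin{lemma}[Combinatorial Nullstellensatz]\label{lem:cn}
Let $\alpha\in\mathbb{N}^n$, and let $A_1,\ldots,A_n\subset\mathbb{Q}$
have sizes $|A_i|=\alpha_i+1$. If $F\in\mathbb{Q}[x_1,\ldots,x_n]$ has
degree at most $|\alpha|$ and vanishes on $A_1\times\cdots\times A_n$,
then $[x^\alpha]F=0$.
\end{lemma}

\section{Known results}
The first fact below is \cite[Lemma~2.24]{MTY}. The second is proved in
\cite{LW} with a different exponent, and the use of skew-symmetry is
credited there to Yan X.\ Zhang.

\begin{fact}\label{fact:propagate}
A hole of $a_{\delta_n}^k$ gives rise to a hole of $a_{\delta_{n+1}}^k$.
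\end{fact}

\begin{proof}
Setting $x_{n+1}=0$ in $a_{\delta_{n+1}}^k$ gives
$(x_1\cdots x_n)^ka_{\delta_n}^k$. Hence the affine map
$\beta\mapsto(\beta_1+k,\ldots,\beta_n+k,0)$ preserves coefficients. It
therefore sends support into support, Newton polytope into Newton
polytope, and holes to holes.
\end{proof}

\begin{fact}\label{fact:odd}
If $k$ is odd, then $(k,k,k)$ is a hole of $a_{\delta_3}^k$.
\end{fact}

\begin{proof}
This point is in the Newton polytope by Lemma~\ref{lem:average}.
Exchanging $x_1$ and $x_2$ shows that its coefficient equals its own
negative.
\end{proof}

\section{Main result}
\begin{theorem}[Even powers]\label{thm:even}
If $k\geq2$ is even, then $a_{\delta_{3k}}^k$ is non-SNP.
\end{theorem}

\begin{proof}
\textbf{Part 1: the exponent.}
Let $k=2m$, $n=3k$, and $s=n-3$. Put
\begin{equation}\label{eq:HL}
  H=ks+1,\qquad L=m(s-1)+1.
\end{equation}
We show that $\alpha=(H,H,H,L,\ldots,L)\in\mathbb{N}^n$ is a hole.

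\smallskip
\noindent\textbf{Part 2: membership in the Newton polytope.}
Since $s+3=3k$,
\[
  |\alpha|=3H+sL=k\binom s2+3ks+(s+3)=k\binom n2.
\]
Also $m(s-1)\leq L\leq m(n-1)$, so Lemma~\ref{lem:average} applies.

\smallskip
\noindent\textbf{Part 3: vanishing coefficient.}
Rename the variables $y_1,y_2,y_3,z_1,\ldots,z_s$, in this order. The
polynomials
\[
  Q(t)=\prod_{c=0}^{k-1}(t-c),
  \qquad
  P(t)=\prod_{c=1-m}^{m}(t-2c)
\]
are monic of degree $k$, so the homogeneous part of top degree in
\[
  F=\prod_{1\leq a<b\leq3}(y_a-y_b)^k\;
    \prod_{a=1}^{3}\prod_{i=1}^{s}Q(y_a-z_i)
    \prod_{1\leq i<j\leq s}P(z_i-z_j)
\]
is $a_{\delta_n}^k$. Thus $\deg F=|\alpha|$ and
$[x^\alpha]F=[x^\alpha]a_{\delta_n}^k$. The sets
\[
  Y=\{0,1,2,\ldots,H\},\qquad Z=\{0,2,4,\ldots,2L\}
\]
have sizes $H+1$ and $L+1$. By Lemma~\ref{lem:cn}, it suffices to show
that $F$ vanishes on $Y^3\times Z^s$.

Suppose that $F$ is nonzero at a point of this grid, and consider the
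blocks
\[
  B_i=\{z_i,z_i+1,\ldots,z_i+k-1\},\qquad 1\leq i\leq s.
\]
They are contained in $Y$, because $2L+k-1=H$. Moreover:
\begin{enumerate}
\item[(i)] The blocks are pairwise disjoint. Indeed, $z_i-z_j$ is even,
and every even integer of absolute value less than $k$ is a root of $P$.
\item[(ii)] No $y_a$ lies in a block, since $Q(y_a-z_i)\neq0$.
\item[(iii)] The numbers $y_1,y_2,y_3$ are distinct.
\end{enumerate}
So $Y$ has at least $ks+3$ elements. But $|Y|=ks+2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $N_k=3$ for odd $k$ and $N_k=3k$ for even $k$. There is a hole at
$n=N_k$ by Fact~\ref{fact:odd} or Theorem~\ref{thm:even}, and at every
larger $n$ by Fact~\ref{fact:propagate}.
\end{proof}

For $k=2$ our hole is $(7,7,7,3,3,3)$. This point also appears, with a
direct counting argument, in the transcript appended to \cite{LW}.

Theorem~\ref{thm:main} is now proved. By noting where the two uncovered
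elements of $Y$ lie, we also obtain the smaller threshold of \cite{LW},
with the same hole as in that paper.

\begin{proposition}\label{prop:sharper}
If $k\geq4$ is even, then $a_{\delta_k}^k$ is non-SNP.
\end{proposition}

\begin{proof}
Take $n=k=2m$ and $s=k-2$, and define $H,L,P,Q,Y,Z$ by the formulas above.
Let $\alpha=(H,H,L,\ldots,L)\in\mathbb{N}^n$. Then
$|\alpha|=k\binom s2+2ks+(s+2)=k\binom n2$, and
$\alpha\in\Newton(a_{\delta_n}^k)$ by Lemma~\ref{lem:average}. The
polynomial
\[
  G=Q(y_1-y_2+1)\;
    \prod_{a=1}^{2}\prod_{i=1}^{s}Q(y_a-z_i)
    \prod_{1\leq i<j\leq s}P(z_i-z_j)
\]
has top-degree part $a_{\delta_n}^k$. If $G$ is nonzero at a point of
$Y^2\times Z^s$, then (i) and (ii) hold as before. Split $Y$ into the
$ms+1$ pairs $\{2j,2j+1\}$. Each block is a union of $m$ of these pairs,
so exactly one pair is uncovered, and it contains $y_1$ and $y_2$. Hence
$y_1-y_2+1\in\{0,1,2\}$. These are roots of $Q$ because $k\geq4$, a
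contradiction. Lemma~\ref{lem:cn} now shows that $\alpha$ is a hole.
\end{proof}

Thus $N_k=k$ works for even $k\geq4$. For $k=2$, the value $N_2=6$ found
above can be lowered to $5$ by \cite[Proposition~2.23]{MTY}, according to
which $a_{\delta_n}^2$ is SNP exactly for $n\leq4$.

\section{Proof of Lemma~\ref{lem:cn}}\label{sec:lemma}
The argument is that of Laso\'n \cite{Lason} and of Karasev and Petrov
\cite{KP}.

\begin{proof}
For $c\in A_i$, let $w_i(c)=\prod_{b\in A_i\setminus\{c\}}(c-b)^{-1}$.
Comparing coefficients of $t^{\alpha_i}$ in the Lagrange interpolation
formula for $t^e$ on $A_i$ gives
\[
  \sum_{c\in A_i}w_i(c)\,c^e=
  \begin{cases}0,&0\leq e<\alpha_i,\\ 1,&e=\alpha_i.\end{cases}
\]
Consequently the linear functional
\[
  \Phi(f)=\sum_{c_1\in A_1}\cdots\sum_{c_n\in A_n}
  w_1(c_1)\cdots w_n(c_n)\,f(c_1,\ldots,c_n)
\]
sends $x^\alpha$ to $1$, and sends $x^\beta$ to $0$ if $\beta_i<\alpha_i$
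for some $i$. Every $\beta\neq\alpha$ with $|\beta|\leq|\alpha|$ has such
an index $i$. Hence $[x^\alpha]F=\Phi(F)$, which is zero because $F$
vanishes on the grid.
\end{proof}

\section{Generative AI usage}
The proof and the text of this note were produced by a language model. The
proofs given here use no computer calculation and have not been formalized.

\begin{thebibliography}{KNPV15}

\bibitem[Alo99]{Alon}
N.~Alon, \emph{Combinatorial Nullstellensatz}, Combin. Probab. Comput.
\textbf{8} (1999), 7--29.

\bibitem[ARY21]{ARY}
A.~Adve, C.~Robichaux, and A.~Yong, \emph{An efficient algorithm for
deciding vanishing of Schubert polynomial coefficients}, Adv. Math.
\textbf{383} (2021), 107669.

\bibitem[KLW15]{KLW}
G.~K\'arolyi, A.~Lascoux, and S.~O. Warnaar, \emph{Constant term
identities and Poincar\'e polynomials}, Trans. Amer. Math. Soc.
\textbf{367} (2015), 6809--6836.

\bibitem[KN14]{KN}
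G.~K\'arolyi and Z.~L. Nagy, \emph{A simple proof of the
Zeilberger--Bressoud $q$-Dyson theorem}, Proc. Amer. Math. Soc.
\textbf{142} (2014), 3007--3011.

\bibitem[KNPV15]{KNPV}
G.~K\'arolyi, Z.~L. Nagy, F.~V. Petrov, and V.~Volkov, \emph{A new
approach to constant term identities and Selberg-type integrals}, Adv.
Math. \textbf{277} (2015), 252--282.

\bibitem[KP12]{KP}
R.~N. Karasev and F.~V. Petrov, \emph{Partitions of nonzero elements of a
finite field into pairs}, Israel J. Math. \textbf{192} (2012), 143--156;
arXiv:1005.1177.

\bibitem[Las10]{Lason}
M.~Laso\'n, \emph{A generalization of Combinatorial Nullstellensatz},
Electron. J. Combin. \textbf{17} (2010), Note 32.

\bibitem[LW26]{LW}
T.~Le and M.~Weber, \emph{Powers of the Vandermonde determinant are
eventually non-SNP}, arXiv:2607.23828 (2026).

\bibitem[MTY19]{MTY}
C.~Monical, N.~Tokcan, and A.~Yong, \emph{Newton polytopes in algebraic
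combinatorics}, Selecta Math. (N.S.) \textbf{25} (2019), Paper No.~66.

\end{thebibliography}

\end{document}
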